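\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Set{\operatorname{\bf Set}}
\newcommand\card{\operatorname{card}}
\newcommand\colim{\operatorname{colim}}
\newcommand\dom{\operatorname{dom}}
\newcommand\id{\operatorname{id}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Sq{\operatorname{Sq}}
\newcommand\ca{\mathcal {A}}
\newcommand\cc{\mathcal {C}}
\newcommand\cf{\mathcal {F}}
\newcommand\ck{\mathcal {K}}
\newcommand\cl{\mathcal {L}}
\newcommand\cm{\mathcal {M}}
\newcommand\crr{\mathcal {R}}
\newcommand\cw{\mathcal {W}}
\newcommand\cx{\mathcal {X}}
\newcommand\cy{\mathcal {Y}}


\begin{document}
\title{On the accessibility of weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

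\begin{abstract}
The weak equivalences of a combinatorial model category form an accessible and accessibly embedded
subcategory of its category of morphisms. This was announced by J. H. Smith and proved by J. Rosick\'y and
by J. Lurie, using closure theorems for accessible categories. We give an elementary proof which needs no
such theorem. It consists of the small object argument and one closure construction inside a directed poset.
An example shows that the cardinal produced by the proof cannot be lowered in general.
\end{abstract}

\maketitle

\section{Introduction}
Among Quillen's model categories \cite{Q}, those which are cofibrantly generated and locally presentable
were singled out by J. H. Smith under the name combinatorial (see \cite{B} and \cite{D}). One of his claims
was that the class $\cw$ of weak equivalences of such a model category $\ck$ is an accessible and accessibly
embedded subcategory of the category $\ck^\to$ of morphisms. Dugger \cite{D}, 7.3, proved that $\cw$ is
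accessibly embedded. The whole statement is Theorem 4.1 of Rosick\'y \cite{R}, whose proof passes through
homotopy equivalences, full images of accessible functors and the limit theorem of Makkai and Par\'e
\cite{MP}, 5.1.6.

The shortest proof known to us is that of Lurie \cite{L}, A.2.6.6 (see also \cite{RR}, Section 2, and
\cite{Lo}). It has three ingredients. First, the small object argument gives an accessible functor $R$ such
that $f$ is a weak equivalence exactly when $R(f)$ is a trivial fibration. Secondly, trivial fibrations form
an accessible and accessibly embedded subcategory. Thirdly, such subcategories are stable under inverse
images along accessible functors. Most of the work lies in the third ingredient, which is again a case of the
limit theorem. Its direct proofs first pass to a suitable larger cardinal and then match two presentations of
one object by a back-and-forth construction (see \cite{L}, A.2.6.3--5, or \cite{Lo}, Sections 1 and 2).
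Alternatively, it can be deduced from the theory of pure subobjects (see \cite{AR}, 2.36 and 2.50).

We will keep the first ingredient and dispense with the other two. Express a weak equivalence $f$ as a
sufficiently directed colimit of small morphisms $f_d$, $d\in D$. Every lifting problem from a generating
cofibration to $R(f_d)$ acquires a solution at some index $e\geq d$. If a subset of $D$ is closed under a
choice of these indices and under a choice of upper bounds, then the colimit over this subset is a weak
equivalence, and $f$ is the colimit of these partial colimits. Since the solutions need not be compatible
with each other, there is nothing to match, and one presentation of $f$ suffices. We do not use the limit
theorem, the uniformization theorem, pure subobjects or the accessibility of injectivity classes. Dugger's
result is obtained along the way.

The tools are classical. The closure construction is the one from the downward L\"owenheim--Skolem theorem.
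With upper bounds alone, it is the argument by which Makkai and Par\'e raise the index of accessibility
(see \cite{MP}, 2.3.10, or \cite{AR}, 2.11). Our observation is that this preliminary step of the general
theory, with one more closure operation, already proves the theorem. Partial colimits and the description
of lifting properties by surjections both occur in Lurie's proof. Related approximation arguments were given
by Ulmer (see \cite{P}) and, for weak equivalences described through cell complexes, by Simpson \cite{S},
9.9.3. The statement of Proposition \ref{prop2.1} below is not new. It follows from the third ingredient
above and is close to the accessibility of small cone-injectivity classes (see \cite{AR}, Chapter 4, and
\cite{Bo} for their relation to weak equivalences). What we contribute is the direct proof, together with an
example in which the resulting cardinal is optimal.

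\section{Accessible categories}
Let $\kappa$ be an infinite regular cardinal. A poset is $\kappa$-\textit{directed} if each of its subsets of
cardinality $<\kappa$ has an upper bound. An object is $\kappa$-\textit{presentable} if its hom-functor
preserves $\kappa$-directed colimits; it is then $\lambda$-presentable for all regular $\lambda\geq\kappa$.
A category with $\kappa$-directed colimits is $\kappa$-\textit{accessible} if all its objects are
$\kappa$-directed colimits of objects from one set $\ca$ of $\kappa$-presentable objects. If it is also
cocomplete, it is \textit{locally $\kappa$-presentable}. We omit $\kappa$ from these terms to mean ``for some
$\kappa$''. A full subcategory closed under $\kappa$-directed colimits for some $\kappa$ is said to be
\textit{accessibly embedded}.

We will need only two basic facts about these notions.
\begin{enumerate}
\item[(a)] The colimit of a diagram of $\lambda$-presentable objects, indexed by a category with fewer than
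$\lambda$ morphisms, is $\lambda$-presentable (\cite{AR}, 1.16). In particular, each object of an accessible
category is $\lambda$-presentable for some $\lambda$.
\item[(b)] If $\ck$ is locally $\kappa$-presentable, then $\ck$ and $\ck^\to$ are locally
$\lambda$-presentable for every regular $\lambda\geq\kappa$ (\cite{AR}, 1.20 and 1.54).
\end{enumerate}

\begin{propo}\label{prop2.1}
Let $\cm$ be a $\kappa$-accessible category, $S,T:\cm\to\Set$ functors preserving $\kappa$-directed colimits
and $\varphi:S\to T$ a natural transformation. Then the full subcategory $\cl$ of those objects $M$ for which
$\varphi_M$ is surjective is accessible and closed in $\cm$ under $\kappa$-directed colimits.
\end{propo}

\begin{proof}
Given a $\kappa$-directed diagram $(M_d)_{d\in D}$ in $\cm$, say that $e\in D$ \textit{solves} an element
$t\in TM_d$ if $e\geq d$ and the map $TM_d\to TM_e$ sends $t$ into the image of $\varphi_{M_e}$. Then
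\begin{equation}\tag{$*$}
\colim_{d\in D}M_d\in\cl \iff \text{each $t\in TM_d$, $d\in D$, is solved by some $e\in D$.}
\end{equation}
Indeed, the component of $\varphi$ at the colimit is the map $\colim SM_d\to\colim TM_d$. The class of
$t\in TM_d$ lies in its image if and only if there is $s\in SM_c$, for some $c$, such that $t$ and
$\varphi_{M_c}(s)$ become equal in some $TM_e$ with $e\geq c,d$. By naturality, this says that $t$ is solved
by some $e$. Taking $e=d$ in $(*)$, we see that $\cl$ is closed under $\kappa$-directed colimits.

Let $\ca$ be a set witnessing that $\cm$ is $\kappa$-accessible. Choose a cardinal $\mu\geq\kappa$ such that
$$
\mu^{<\kappa}=\mu\quad\text{and}\quad \card TA\leq\mu\ \text{ for all } A\in\ca;
$$
any $\mu=2^\nu$ with $\nu$ large enough will do. We will show that $\cl$ is $\mu^+$-accessible.

Express $M\in\cl$ as a $\kappa$-directed colimit of objects $M_d\in\ca$, $d\in D$. Call a subset
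$E\subseteq D$ \textit{good} if it is $\kappa$-directed, $\card E\leq\mu$ and
$$
M_E=\colim_{d\in E}M_d
$$
belongs to $\cl$. We claim that every $E_0\subseteq D$ of cardinality $\leq\mu$ is contained in a good
subset. Define $E_\alpha$, $\alpha\leq\kappa$, by taking unions at limit ordinals and by letting
$E_{\alpha+1}$ consist of $E_\alpha$ together with
\begin{enumerate}
\item[(1)] one upper bound for each subset of $E_\alpha$ of cardinality $<\kappa$, and
\item[(2)] one index solving $t$ for each $d\in E_\alpha$ and $t\in TM_d$.
\end{enumerate}
The indices in (2) exist by $(*)$. Each step adds at most $\mu^{<\kappa}+\mu\cdot\mu=\mu$ elements, so
$\card E_\kappa\leq\mu$. Since $\kappa$ is regular, any subset of $E_\kappa$ of cardinality $<\kappa$ lies in
some $E_\alpha$ with $\alpha<\kappa$. Hence $E_\kappa$ is $\kappa$-directed by (1), and $M_{E_\kappa}\in\cl$
by (2) and $(*)$ applied to $E_\kappa$. This proves the claim.

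By the claim, the good subsets cover $D$ and form a $\mu^+$-directed poset under inclusion. A compatible
family of cocones on the diagrams $(M_d)_{d\in E}$, $E$ good, is therefore the same thing as a cocone on
$(M_d)_{d\in D}$. Thus
$$
M\cong\colim_{E\text{ good}}M_E.
$$
By (a), each $M_E$ is $\mu^+$-presentable in $\cm$. It is also $\mu^+$-presentable in $\cl$, because $\cl$ is
full and closed under $\mu^+$-directed colimits. Finally, up to isomorphism there is only a set of diagrams
with objects in $\ca$ indexed by posets of cardinality $\leq\mu$. So the objects $M_E$ can be taken from a
set independent of $M$.
\end{proof}

\section{Weak factorization systems}
For morphisms $x:A\to B$ and $f:K\to L$ of a cocomplete category $\ck$, let
$$
\Sq(x,f)=\ck(A,K)\times_{\ck(A,L)}\ck(B,L)
$$
be the set of commutative squares from $x$ to $f$. Then $f$ has the \textit{right lifting property} with
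respect to $x$, and $x$ the \textit{left lifting property} with respect to $f$, if the map
$$
\delta_{x,f}:\ck(B,\dom f)\to\Sq(x,f),\qquad h\mapsto(hx,fh),
$$
is surjective. This map is natural in $f\in\ck^\to$.

\begin{rem}\label{rem3.1}
If $A$ and $B$ are $\kappa$-presentable, then the functors $\ck(B,\dom -)$ and $\Sq(x,-)$ from $\ck^\to$ to
$\Set$ preserve $\kappa$-directed colimits. The reason is that colimits in $\ck^\to$ are computed
componentwise and that pullbacks commute with directed colimits in $\Set$.
\end{rem}

We write $\cx^\square$ and ${}^\square\cx$ for the classes of morphisms having the right, respectively the
left, lifting property with respect to all members of $\cx$. Any class ${}^\square\cx$ is closed under
coproducts, pushouts and transfinite compositions. A \textit{weak factorization system} is a pair of classes
$(\cl,\crr)$ such that $\cl={}^\square\crr$, $\crr=\cl^\square$ and every morphism is a member of $\cl$
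followed by a member of $\crr$. It is \textit{cofibrantly generated} if $\crr=\cx^\square$ for a set $\cx$.

The next result is Quillen's small object argument, with the well-known addition that it preserves
$\kappa$-directed colimits (cf.\ \cite{D}, Section 7). We include the proof for completeness.

\begin{propo}\label{prop3.2}
Let $\cy$ be a set of morphisms $y:A_y\to B_y$ between $\kappa$-presentable objects of a cocomplete category
$\ck$. Then there is a functor $R:\ck^\to\to\ck^\to$ preserving $\kappa$-directed colimits such that each
morphism $f$ factorizes as $f=R(f)j$ with $j\in{}^\square(\cy^\square)$ and $R(f)\in\cy^\square$.
\end{propo}

\begin{proof}
Given $f:K\to L$, form the pushout
$$
\xymatrix@=3pc{
\coprod_{y\in\cy}\Sq(y,f)\cdot A_y \ar[r] \ar[d] & K \ar[d]^{j_1}\\
\coprod_{y\in\cy}\Sq(y,f)\cdot B_y \ar[r] & K_1
}
$$
where the dot denotes the copower, and let $G(f):K_1\to L$ be the induced morphism. This defines a functor
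$G$ and a natural transformation $\Id\to G$ with components $(j_1,\id_L)$. Put $G_0=\Id$ and
$G_{\alpha+1}=GG_\alpha$, take colimits at limit ordinals, and let $R=G_\kappa$. By \ref{rem3.1}, and since
colimits commute with colimits, $G$ preserves $\kappa$-directed colimits. By induction, so does each
$G_\alpha$.

The morphism $j:K\to\dom R(f)$ is a transfinite composition of pushouts of coproducts of members of $\cy$, so
it belongs to ${}^\square(\cy^\square)$. By \ref{rem3.1}, a square from $y\in\cy$ to $R(f)$ factorizes
through some $G_\alpha(f)$ with $\alpha<\kappa$. The copy of $B_y$ attached in the next step provides its
diagonal.
\end{proof}

\section{Weak equivalences}
In a \textit{model category} $\ck$, which is complete and cocomplete by definition, the cofibrations $\cc$,
fibrations $\cf$ and weak equivalences $\cw$ give two weak factorization systems $(\cc,\cf\cap\cw)$ and
$(\cc\cap\cw,\cf)$. Moreover, $\cw$ is closed under retracts and has the 2-out-of-3 property. The model
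category is \textit{combinatorial} if $\ck$ is locally presentable and there are sets $\cx$ and $\cy$ of
morphisms with
$$
\cf\cap\cw=\cx^\square\quad\text{and}\quad\cf=\cy^\square.
$$
We regard $\cw$ as a full subcategory of $\ck^\to$.

\begin{theo}\label{th4.1}
The weak equivalences of a combinatorial model category $\ck$ form an accessible and accessibly embedded
subcategory of $\ck^\to$.
\end{theo}

\begin{proof}
By (a) and (b), there is a regular cardinal $\kappa$ such that $\ck^\to$ is $\kappa$-accessible and the
members of $\cx\cup\cy$ have $\kappa$-presentable domains and codomains. Let $R$ be the functor given by
\ref{prop3.2} for $\cy$. In the factorization $f=R(f)j$ we have $j\in\cc\cap\cw$ and $R(f)\in\cf$. By the
2-out-of-3 property, $f\in\cw$ if and only if $R(f)\in\cf\cap\cw=\cx^\square$. In other words, $f\in\cw$ if
and only if the map
$$
\coprod_{x\in\cx}\delta_{x,R(f)}:\ \coprod_{x\in\cx}\ck(B_x,\dom R(f))\longrightarrow
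\coprod_{x\in\cx}\Sq(x,R(f))
$$
is surjective, where $B_x$ is the codomain of $x$. This map is natural in $f$. By \ref{rem3.1} and
\ref{prop3.2}, its domain and codomain preserve $\kappa$-directed colimits as functors of $f$. Hence
\ref{prop2.1} applies.
\end{proof}

\begin{rem}\label{rem4.2}
Let $\kappa$ and $R$ be as above. Suppose that $\mu=\mu^{<\kappa}\geq\kappa$ and that, for each
$\kappa$-presentable object $g$ of $\ck^\to$, there are at most $\mu$ squares from members of $\cx$ to
$R(g)$. The proof shows that $\cw$ is closed under $\kappa$-directed colimits and is $\mu^+$-accessible.

It also shows that a morphism in $\ck^\to$ from $x\in\cx$ to a weak equivalence factorizes through one of the
objects $M_E$, and these can be taken from a fixed set. This is the necessity of the solution set condition
in Smith's recognition theorem (see \cite{B}, 1.7, and \cite{R}, 4.2).
\end{rem}

Under additional hypotheses, Raptis and Rosick\'y \cite{RR}, 4.2, proved that $\cw$ is even
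$\kappa$-accessible. The following example, which is not needed for \ref{th4.1}, shows that in general the
passage from $\kappa$ to $\mu^+$ is unavoidable.

\begin{exam}\label{ex4.3}
Let $\mu$ be an infinite cardinal and $P$ the lattice of its subsets. Let $P^\top$ be $P$ with a new greatest
element $\top$. Put $\bar u=u$ for $u\in P$ and $\bar\top=\mu$. In the complete lattice
$\ck=P\times P^\top$, the pairs $(a,u)$ with $a$ finite and $u$ finite or equal to $\top$ are finitely
presentable, and each element is a directed join of such pairs. So $\ck$ is locally finitely presentable.

Let $\cw$ consist of the morphisms sent to identities by the monotone map $(a,u)\mapsto(a,a\cup\bar u)$. It
has the 2-out-of-3 property and is closed under retracts. With $s$ ranging over $\mu$, let $\cx$ consist of
the morphisms
$$
(\emptyset,\emptyset)\leq(\{s\},\emptyset)\quad\text{and}\quad(\emptyset,\emptyset)\leq(\emptyset,\{s\}),
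$$
and let $\cy$ consist of the morphisms $(\{s\},\emptyset)\leq(\{s\},\{s\})$.

A morphism $(a,u)\leq(b,v)$ lies in $\cx^\square$ if and only if $a=b$ and $\bar u=\bar v$. It lies in
$\cy^\square$ if and only if $a\cap\bar v\subseteq\bar u$. Hence $\cx^\square=\cy^\square\cap\cw$. A
transfinite composition of pushouts of members of $\cy$ has the form $(a,u)\leq(a,u\vee c)$ with
$c\subseteq a$, so it belongs to $\cw$. In a locally presentable category, these properties of $\cw$, $\cx$
and $\cy$ yield a model structure with weak equivalences $\cw$ and generating sets $\cx$ and $\cy$ (see
\cite{Ho}, 2.1.19).

Here we can take $\kappa=\aleph_0$. Since $\ck$ is a poset, there are at most $\card\cx=\mu$ squares from
members of $\cx$ to any morphism. Thus $\cw$ is $\mu^+$-accessible by \ref{rem4.2}.

Suppose that $\cw$ were $\lambda$-accessible for a regular $\lambda\leq\mu$, and consider the weak
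equivalences
$$
w':(\mu,\emptyset)\leq(\mu,\mu)\quad\text{and}\quad w:(\mu,\emptyset)\leq(\mu,\top).
$$
We have $w'<w$ in the poset $\cw$. A weak equivalence below $w$ has the form $(a,\emptyset)\leq(a,v)$ with
$\bar v\subseteq a$. It equals $w$ if $v=\top$, and it lies below $w'$ otherwise. Hence every diagram in
$\cw$ with colimit $w$ contains $w$, and so $w$ would be $\lambda$-presentable in $\cw$. But the identities
of the objects $(a,\top)$ with $\card a<\lambda$ form a $\lambda$-directed family in $\cw$ whose colimit
$\id_{(\mu,\top)}$ lies above $w$, while none of its members does. This is a contradiction. Therefore $\mu^+$
is the least regular cardinal $\lambda$ for which $\cw$ is $\lambda$-accessible.
\end{exam}

\end{document}
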